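# Inflation and evolving dark energy from the Brans-Dicke theory: an exact criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single Brans-Dicke field can drive inflation and later settle in a stable minimum with positive vacuum energy. We determine which expansion histories can lie between these two stages. Among theories with an arbitrary potential and $\omega\ge\omega_*\ge0$, a history with decreasing Hubble rate is attainable if and only if the solution of one boundary value problem is smaller than one at recombination. We also bound the depth of a phantom phase $L$ e-folds after recombination. For dust and large $\omega_*$ the bound is $[\frac34L^2+\frac54L\ln L+O(L)]/(1+\omega_*)$, and both coefficients are optimal. For a history close to the DESI fit, no potential works if $\omega\ge8000$. The same history is generated by a closed-form model with running $\omega$, which satisfies the Cassini bound at all $z\le1$ and has a unique vacuum with no decay instanton.

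## 1 Introduction

Inflation accounts for the flatness of the Universe and for the origin of its structure. Measurements of the cosmic microwave background (CMB) give $r<0.034$ and $n_s=0.9682\pm0.0032$. The index moves to $0.9728\pm0.0029$ when baryon acoustic oscillations are added [1].

The present acceleration may not be due to a cosmological constant. For a dark energy (DE) equation of state $w=w_0+w_a(1-a)$, DESI combined with the CMB and Pantheon+ gives $w_0=-0.838\pm0.055$ and $w_a=-0.62^{+0.22}_{-0.19}$ [2]. This means $w<-1$ in the past. A scalar coupled to gravity or to matter can imitate such a phantom phase without a ghost [3–5].

Artymowski, Lalak and Lewicki [6], extending Ref. [7], obtained both accelerated eras from one Brans-Dicke field. Their potential comes from $f(R)=R+\alpha R^n-\delta R^{2-n}$. It supports inflation and has a minimum whose energy acts as a cosmological constant. They argued from the $O(4)$-symmetric equations that this minimum does not decay.

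Later models combine inflation with evolving DE in $f(R)$ gravity [8] or by means of a cubic Horndeski term [9]. Particular scalar-tensor models cross $w=-1$ and pass Solar System tests, provided their coupling is tuned to be nearly zero today [10, 11]. The closest general results concern a scalar coupled to dark matter alone. In that setting Ref. [12] reconstructs models from a given background. Sapone and Arratia [13] show that the depth of the phantom phase fixes a minimal mass loss since recombination, and hence a minimal coupling, for any potential.

In the Brans-Dicke theory the second derivative of the field enters the gravitational equations, so the corresponding constraint is of second order. In this paper we solve it. We obtain a necessary and sufficient condition for the whole scenario of Ref. [6], from inflation to a stable vacuum, with a prescribed DE history. The necessary part and the resulting bounds include constant $\omega$. The sufficient part lets $\omega$ run.

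In Sec. 2 we give the equations of motion and attach inflation to a given later evolution. In Sec. 3 we derive the criterion and the optimal bound. In Sec. 4 we apply them to a DESI-like history. In Sec. 5 we construct the vacuum and prove its stability. We conclude in Sec. 6.

## 2 Inflation in the Brans-Dicke theory

Let us consider the Jordan frame action
$$
S=\int d^4x\sqrt{-g}\left[\frac{\varphi}{2}R-\frac{\omega}{2\varphi}(\nabla\varphi)^2-U\right]+S_{\rm m} \tag{2.1}
$$
in a flat FRW space-time. Matter consists of conserved dust and radiation, with total density $\rho=\rho_m+\rho_r$ and pressure $P$. A prime denotes $d/dN$, where $N=\ln a$ and $N=0$ today. We choose units in which $\varphi=1$ at recombination, $N=N_*$, and we define
$$
u=\ln\varphi,\qquad \epsilon=-\frac{H'}{H},\qquad m=\frac{\rho+P}{H^2}.
$$

### 2.1 Einstein frame description

With $\tilde g_{\mu\nu}=\varphi g_{\mu\nu}$ one obtains Einstein gravity and a canonical scalar $\chi$. By a *theory* we mean a pair of smooth functions $V(\chi)=U/\varphi^2$ and $u(\chi)$ on the real line. The Brans-Dicke parameter is given by $2\omega+3=2/u_\chi^2$. Constant $\omega$ corresponds to linear $u$, and $\omega=\infty$ is allowed. All these theories are free of ghosts.

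Let $K=(d\chi/d\tilde t)^2$, $\tilde\rho=\rho/\varphi^2$ and $\tilde P=P/\varphi^2$. Then
$$
3\tilde H^2=\frac K2+V+\tilde\rho,\qquad
2\frac{d\tilde H}{d\tilde t}=-K-\tilde\rho-\tilde P,\qquad
\tilde H=\frac{H}{\sqrt\varphi}\left(1+\frac{u'}2\right). \tag{2.2}
$$
Since $d\tilde t=\sqrt\varphi\,dt$, these equations are equivalent to
$$
\chi'^2=2\epsilon-me^{-u}-u''+(1+\epsilon)u'+\tfrac12u'^2, \tag{2.3}
$$
$$
2U=H^2\left[\varphi''+(5-\epsilon)\varphi'+(6-2\epsilon)\varphi\right]-(\rho-P). \tag{2.4}
$$

They can also be read backwards, as in Ref. [3]. Suppose that $H(N)$ and $u(N)$ make the right side of Eq. (2.3) positive. Then $\chi(N)$ can be taken strictly increasing, and inverting it defines $u(\chi)$ and $V(\chi)$. The scalar field equation follows from the Bianchi identity, because $\chi'\neq0$.

### 2.2 Matching inflation to the hot Universe

We let the field roll in one direction, as in quintessential inflation [14]. Reheating is idealised as an instantaneous transfer of scalar kinetic energy to matter at $N=N_1$, with $\chi$ and $\tilde H$ continuous.

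When matter is absent or $u$ is constant, the scalar energy $E=K/2+V$ obeys
$$
\frac{dE}{d\tilde N}=-6(E-V),\qquad
\frac{d}{d\tilde N}\left[\tilde a^6(E-V)\right]=-\tilde a^6\frac{dV}{d\tilde N}, \tag{2.5}
$$
where $\tilde N=\ln\tilde a$. One may therefore prescribe $V(\tilde N)$ and solve for $E$. This defines a potential $V(\chi)$ as long as $E>\max(V,0)$. The second equation shows that $E>V$ is preserved while $V$ decreases.

Suppose that a solution with $\chi'>0$ and $\tilde H>0$ is given for $N\ge N_1$. Just before reheating it has $E=3\tilde H_1^2>V$. Follow it backwards for a short time, bending $V$ if necessary so that its slope is negative. We reach values $V_b<E_b$, with $E_b$ as close to $3\tilde H_1^2$ as we wish.

Now take any inflationary solution with $V_\chi<0$ that ends at $E_e>V_e>3\tilde H_1^2$. We may assume $V_e>E_b$. Join $V_e$ to $V_b$ by a smooth, strictly decreasing $V(\tilde N)$.

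- If the joining interval is short, the final value of $E$ is close to $E_e>E_b$.
- If it is long and $V$ stays near $V_b$ on most of it, the final value is close to $V_b<E_b$.

By continuity, some interpolation gives exactly $E_b$. There is no matter at this stage, so $u(\chi)$ may be continued freely, for instance with constant $\omega$. Thus any inflationary stage that ends above the reheating scale can be attached.

### 2.3 Primordial inhomogeneities

The spectrum is that of the attached Einstein frame potential. For example, the polynomial attractor $V\propto(\chi-\chi_c)^2/[(\chi-\chi_c)^2+\mu^2]$ of Ref. [15] gives, for small $\mu$,
$$
n_s\simeq1-\frac{3}{2N_e},\qquad r\simeq\frac{\sqrt2\,\mu}{N_e^{3/2}}.
$$
For $N_e=55$ e-folds one finds $n_s\simeq0.973$, in agreement with Ref. [1].

## 3 The dark energy histories

By a *history* we mean a smooth function $H(N)>0$ on $I=[N_1,0]$, together with the matter densities. We assume $N_1<N_*<0$ and $\epsilon>0$. An observer who uses general relativity infers $\rho_{DE}=3H^2-\rho$. Let
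$$
x=\frac{\rho_{DE}+P_{DE}}{\rho+P},\qquad\text{so that}\qquad 2\epsilon=m(1+x).
$$
Phantom DE corresponds to $x<0$.

### 3.1 The viability criterion

We say that a theory *realises* the history if it has a solution with the following properties:

1) The field drives inflation and reheats the Universe at $N_1$.

2) On $I$ the Jordan frame Hubble rate is $H(N)$, and $\varphi(N_*)=1$.

3) Today $\tilde H>0$ and the scalar energy $E$ is positive.

4) The field converges to a non-degenerate minimum of $V$ with positive energy.

Let us fix $\omega_*\ge0$ and put $k=1+\omega_*$. If $\omega\ge\omega_*$, then $\chi'^2\ge(k+\frac12)u'^2$, and Eq. (2.3) gives
$$
u''-(1+\epsilon)u'+ku'^2+me^{-u}\le2\epsilon. \tag{3.1}
$$
Condition 3) reads $1+u'/2>\sqrt{\Omega/\varphi}$ at $N=0$, where $\Omega$ is the present value of $\rho/3H^2$.

The substitution $\psi=\varphi^k$ removes the term quadratic in $u'$. Define
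$$
\mathcal L\psi=-\psi''+(1+\epsilon)\psi'+2k\epsilon\psi,\qquad
\mathcal B\psi=\psi'(0)+2k\psi(0).
$$
The two conditions become
$$
\mathcal L\psi\ge km\,\psi^{1-1/k},\qquad
\mathcal B\psi>2k\sqrt\Omega\,\psi(0)^{1-1/(2k)}. \tag{3.2}
$$
So $\psi$ is a supersolution of the problem
$$
\mathcal L\Psi=km\,\Psi^{1-1/k},\qquad
\mathcal B\Psi=2k\sqrt\Omega\,\Psi(0)^{1-1/(2k)}. \tag{3.3}
$$
Both exponents lie in $[0,1)$, so the standard methods for sublinear equations apply (see e.g. Ref. [16]). We give the steps in full.

*Maximum principle.* Suppose that $\mathcal L\xi\ge0$, $\mathcal B\xi\ge0$ and $\xi(N_1)\ge0$. A negative interior minimum would give $\mathcal L\xi<0$, since $\epsilon>0$. A negative minimum at $N=0$ would give $\mathcal B\xi<0$. Hence $\xi\ge0$. In particular, the linear problem with these boundary conditions is uniquely solvable. At a zero of $\xi$ in $(N_1,0]$ one would also have $\xi'=0$, and the strong maximum principle with Hopf's lemma would force $\xi\equiv0$. Therefore $\xi(N_1)>0$ implies $\xi>0$ on $I$.

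*Comparison.* Let $\psi>0$ be a supersolution of Eq. (3.3). Let $\zeta\ge0$ be a solution with $\zeta(N_1)<\psi(N_1)$. We claim that $\zeta<\psi$ on $I$. Otherwise $c=\max(\zeta/\psi)\ge1$. The function $\xi=c\psi-\zeta\ge0$ then satisfies
$$
\mathcal L\xi\ge km\left[(c\psi)^{1-1/k}-\zeta^{1-1/k}\right]\ge0.
$$
In the same way $\mathcal B\xi\ge0$, and clearly $\xi(N_1)>0$. Thus $\xi>0$, which contradicts the definition of $c$.

*Existence.* Fix $\eta>0$. A sufficiently large constant $\psi_0\ge\eta$ is a supersolution. Define $\psi_{j+1}$ by inserting $\psi_j$ in the right sides of Eq. (3.3) and imposing $\psi_{j+1}(N_1)=\eta$. By the maximum principle the sequence is positive and decreasing. Passing to the limit in the Green's function representation gives a solution $\Psi_\eta$ with $\Psi_\eta(N_1)=\eta$. It is positive, and therefore smooth.

By comparison, $\Psi_\eta$ decreases as $\eta\downarrow0$. It also lies above every non-negative solution that vanishes at $N_1$. Its limit $\Psi$ is therefore the largest non-negative solution of Eq. (3.3) with $\Psi(N_1)=0$. This function depends only on the history and on $\omega_*$.

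*Necessity.* If a theory realises the history, comparison gives $\Psi(N_*)<\psi(N_*)=1$.

*Sufficiency.* If $\Psi(N_*)<1$, choose $\eta$ with $\Psi_\eta(N_*)<1$ and set $\psi=\Psi_\eta/\Psi_\eta(N_*)$. We have multiplied a solution by a number larger than one, so both inequalities (3.2) hold strictly. Then Eq. (2.3) gives $\chi'^2>(k+\frac12)u'^2$. Sec. 2.1 provides functions $V$ and $u$ with $\omega>\omega_*$ that satisfy 2) and 3). Since $\tilde H$ decreases with time, it is positive on all of $I$, and Sec. 2.2 supplies 1). Sec. 5 supplies 4).

> **Result 1.** A history is realised by some theory with $\omega\ge\omega_*$ if and only if $\Psi(N_*)<1$.

If $x\ge0$ and $\Omega<1$, then $\psi=1$ satisfies Eq. (3.2), and the criterion holds for every $\omega_*$. This includes a cosmological constant. The real restriction comes from phantom phases.

### 3.2 The maximal depth of a phantom phase

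Let us assume that on $[N_*-1,N_*+L]\subset I$ one has
$$
1+\epsilon\le B,\qquad m\le M,\qquad x\le x_0,
$$
where $x_0\ge0$ allows for early DE. Assume also that $x\le-d$ and $m\ge m_J$ on the interval $J$ formed by the last $\Delta\le L$ e-folds.

Put $p=ku'$. Since $1-e^{-u}\le u$, Eq. (3.1) implies
$$
p'\le(1+\epsilon)p-p^2+km(u+x). \tag{3.4}
$$
Define
$$
q=p-\frac B2,\qquad s=\sqrt{1+\frac{B^2}4+Mk\max(u+x_0,0)}.
$$
At recombination $s$ equals $s_*=\sqrt{1+B^2/4+Mkx_0}$. Wherever $p\ge0$, Eq. (3.4) gives
$$
q'\le s^2-1-q^2. \tag{3.5}
$$

First we show that $q(N_*)<s_*$. Suppose not, and let $S=\sqrt{s_*^2-1}$. Going backwards in time, $u$ decreases and $q$ increases. Thus $q'\le S^2-q^2<0$ on all of $[N_*-1,N_*]$. Integration gives $q(N_*)<S\coth S<\sqrt{S^2+1}=s_*$, a contradiction.

The inequality $q<s$ then persists. At a first point of equality $s$ would be non-decreasing, while Eq. (3.5) would give $q'\le-1$. It follows that $2ss'\le M(s+B/2)$. Hence $s\le s_L$ on $[N_*,N_*+L]$, where $s_L>s_*$ is the root of
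$$
s_L-s_*-\frac B2\ln\frac{2s_L+B}{2s_*+B}=\frac{ML}{2}. \tag{3.6}
$$
This means that $ku\le(s_L^2-s_*^2)/M$.

On $J$ we use $(1+\epsilon)p\le(B^2+p^2)/2$ in Eq. (3.4) and find
$$
p'\le-\Gamma-\frac{p^2}{2},\qquad
\Gamma=m_J\left(kd-\frac{s_L^2-s_*^2}{M}\right)-\frac{B^2}2,
$$
provided $\Gamma>0$. In that case $p$ diverges within $\pi\sqrt{2/\Gamma}$ e-folds. Regularity on $J$ therefore requires $\Gamma\le2\pi^2/\Delta^2$.

> **Result 2.** For every potential and every $\omega\ge\omega_*$,
> $$
> (1+\omega_*)\,d\le\frac{s_L^2-s_*^2}{M}+\frac1{m_J}\left(\frac{B^2}2+\frac{2\pi^2}{\Delta^2}\right). \tag{3.7}
> $$

To see how sharp this is, take dust-dominated histories with $\Delta=1$ and $x_0=9/k$. Let $k\to\infty$ at fixed $L$, with $M,m_J\to3$ and $B\to5/2$. For large $L$, Eq. (3.6) gives $s_L=\frac32L+\frac54\ln L+O(1)$, so
$$
kd\le\tfrac34L^2+\tfrac54L\ln L+O(L). \tag{3.8}
$$
The first term is what remains if $u''$ and the term linear in $u'$ are dropped from Eq. (3.1). It is the counterpart of the argument of Ref. [13]. The second term comes from the coupling to curvature.

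Both coefficients are attained. Let $\tau=N-N_*\in[-1,L]$, take $u=v(\tau)/k$ with $v(0)=0$ and $p=v'>0$, and impose equality in Eq. (3.1). Then $\omega=\omega_*$ on this interval, and $H^2$ obeys the linear equation
$$
-(1+u'/2)(H^2)'=\rho e^{-u}+(u''-u'+ku'^2)H^2.
$$
Impose $3H^2=(1+C/k)\rho$ at $\tau=L$, with the constant $C$ large enough that $U>0$ there. As $k\to\infty$ one finds $m\to3$, $\epsilon\to3/2$ and
$$
3kx\to p'-\tfrac52p+p^2-3v. \tag{3.9}
$$

For $\tau\le\ell$ choose $p=\frac54+\hat s$, with $\hat s=\sqrt{25+3v}$. Then $\hat s'=\frac32+\frac{15}{8\hat s}$ and $\hat s>\frac52$. The right side of Eq. (3.9) stays below $26$, so $x\le9/k$ for large $k$. Integration gives
$$
v(\ell)=\tfrac34\ell^2+\tfrac54\ell\ln\ell+O(\ell).
$$

For $\tau\ge\ell$ let $p-1$ decay as $e^{-\lambda(\tau-\ell)}$, with the corner rounded. The right side of Eq. (3.9) remains below $26$, since $p'<0$, $v$ grows, and $p^2-\frac52p$ does not exceed its value at $\ell$. After $\lambda^{-1}\ln\ell$ e-folds one has $p=O(1)$, and from then on $kx\le-v(\ell)+O(1)$. We take the next e-fold as $J$. For $\lambda=\ln\ell$ one has $L=\ell+2$, and both terms of Eq. (3.8) are reached.

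The choice $\lambda=1$ reaches the leading term and has a further property. For constant $\omega$ the field equation is
$$
(2\omega+3)(\ddot\varphi+3H\dot\varphi)+2\varphi^3V_\varphi=\rho-3P. \tag{3.10}
$$
For large $k$, the potential therefore decreases if $2p'+3p>3$. This holds on both pieces when $\lambda=1$. By Secs. 2.2 and 5, the coefficient $3/4$ is thus optimal even for theories with constant $\omega$, inflation and a unique vacuum.

## 4 Analysis of an explicit dark energy model

Let us take $w_0=-0.9$ and $w_a=-0.4$. Each is about one standard deviation from the DESI value, in the direction of a weaker phantom phase. With $\Omega\simeq0.31$ and $\rho_r/\rho_m=3\times10^{-4}/a$, the history is
$$
w=-1.3+0.4a,\qquad y\equiv\frac{\rho_{DE}}{\rho_m}=2.2\,a^{3.9}e^{1.2(1-a)}. \tag{4.1}
$$
It crosses $w=-1$ at $z=1/3$.

We shall need the two functions
$$
f_1=-(1+w)y,\qquad f_2=yT,\qquad T=3(w^2-1)-w'=2.07-3.52a+0.48a^2.
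$$
For $a\le1$ they are positive only when $a<0.75$ and $a<0.645$, respectively. There their logarithms are concave in $a$ and lie below their tangents. At $a=0.57$ one has $f_1\simeq0.02963$ and $d\ln f_1/da\simeq0.087$. At $a=0.49$ one has $f_2\simeq0.1157$ and $d\ln f_2/da\simeq0.136$. Also, $y/a^2$ increases with $a$. Hence, for all $a\le1$,
$$
f_1<0.0302,\qquad f_2<0.119,\qquad y/a^2\le2.2. \tag{4.2}
$$

### 4.1 Exclusion of large $\omega$

Since $f_1(0.4)\simeq0.0178$ and $f_1(0.7)\simeq0.0157$, concavity of $\ln f_1$ gives $x\le-0.015$ for $0.4\le a\le0.7$. We may apply Result 2 with
$$
B=3,\quad M=4,\quad m_J=1.68,\quad \Delta=\ln1.75,\quad L=\ln(0.7\times1091)<6.64.
$$
The last term of Eq. (3.7) is below $40.3$. For $x_0=0$, Eq. (3.6) gives $s_L<17.8$, so $0.015\,k<119$. No theory with $\omega\ge8000$ has this history.

For an unscreened field the Cassini measurement requires $\omega\gtrsim4\times10^4$ [17]. Unscreened theories with constant $\omega$ therefore cannot produce this history, whatever their potential. The conclusion survives a change of the early history as large as $x_0=0.01$. For $k=4\times10^4$ one then has $s_*\simeq40.04$ and $s_L<53.8$, which gives $d<0.0092$.

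### 4.2 A model with running $\omega$

We now let gravity weaken during the dark ages, in analogy with the mass loss of Refs. [5, 12]. Afterwards the theory approaches general relativity, as in Ref. [18]. Let
$$
\varphi=1+\gamma\sigma,\qquad \sigma=\frac{a^2}{a^2+a_c^2},\qquad \gamma=0.045,\qquad a_c=\frac1{50}. \tag{4.3}
$$
Here $\varphi(N_*)-1<10^{-4}$. Dividing $\varphi$, $U$ and $\rho$ by $\varphi(N_*)$ restores our units. It leaves $H$ and $\omega$ unchanged and shifts the calibrated matter density by less than $0.01\%$.

We shall use
$$
\sigma'=2\sigma(1-\sigma),\quad \sigma''=2\sigma'(1-2\sigma),\quad |\sigma'''|\le4\sigma',\quad
\frac1\sigma=1+\frac{a_c^2}{a^2},\quad 1-\sigma\le\frac{a_c^2}{a^2}.
$$

*The kinetic term is positive.* Eq. (2.3) gives
$$
\omega\,\frac{H^2\varphi'^2}{\varphi}=\left[\gamma\sigma(\rho+P)-\varphi f_1\rho_m\right]+\gamma H^2\sigma'(\epsilon-1+4\sigma). \tag{4.4}
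$$
By Eq. (4.2), $\varphi f_1/\sigma<1.045\,(0.0302+0.66a_c^2)<0.032$. The square bracket therefore exceeds $0.013\,\sigma\rho_m$.

Moreover, $\epsilon-1+4\sigma\ge4\sigma(1-\sigma)$. This is immediate for $\sigma\ge\frac12$. For $\sigma<\frac12$ it follows from $\epsilon>1$, which holds at $a<a_c$. Thus $\omega>2/\gamma>44$ at all times.

*The potential is positive and decreasing.* Eq. (2.4) gives
$$
2U=\gamma\rho_mA_m+\gamma\rho_rA_r+\rho_{DE}\left[(1-w)\varphi+\gamma Q\right], \tag{4.5}
$$
$$
A_m=\frac\sigma3(14-19\sigma+8\sigma^2),\quad
A_r=\frac\sigma3(12-18\sigma+8\sigma^2),\quad
Q=\frac{\sigma''}3+\left(\frac76-\frac w2\right)\sigma'.
$$
Both quadratic polynomials are positive. One also has $1-w\ge1.9$, $|Q|\le2.5\sigma'$ and $|Q'|\le5.2\sigma'$. Hence $U>0$. Since $a^2=a_c^2(\varphi-1)/(1+\gamma-\varphi)$, Eqs. (4.4) and (4.5) give $\omega(\varphi)$ and $U(\varphi)$ in closed form.

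Direct differentiation yields
$$
3A_m-A_m'=3\sigma+\tfrac13\sigma(1-\sigma)(5+52\sigma-48\sigma^2)\ge3\sigma,
$$
$$
4A_r-A_r'=\tfrac83\sigma\left[1+(1-\sigma)(2+5\sigma-6\sigma^2)\right]>0.
$$
The derivative of the last term of Eq. (4.5) is
$$
\rho_{DE}\left\{\varphi T+\gamma\left[(1-w)\sigma'+Q'-3(1+w)Q\right]\right\}\le\rho_{DE}\left(\varphi T+10\gamma\sigma'\right).
$$
With $T\le2.07$ and Eq. (4.2), we obtain
$$
\frac{2U'}{\sigma\rho_m}\le-3\gamma+(1+\gamma)(0.119+4.6a_c^2)+44\gamma a_c^2<-0.007.
$$
As $\varphi$ increases, $V=U/\varphi^2$ is positive and strictly decreasing. These estimates hold for arbitrarily early $N_1$, so the inflationary stage of Sec. 2.3 can be attached.

*Local tests.* For $a\ge\frac12$ one has $\sigma>0.998$, $\rho_m/H^2>0.93$ and $\varphi'\le3.6\times10^{-5}a^{-2}$. Eq. (4.4) then gives
$$
\omega>9\times10^6\,a^4>5\times10^5.
$$
The Cassini bound holds throughout $z\le1$, so the present time need not coincide with a zero of the coupling. The present drift of $G\propto1/\varphi$ is below $2.6\times10^{-15}\,{\rm yr}^{-1}$ in magnitude. Lunar laser ranging gives $\dot G/G=(-5.0\pm9.6)\times10^{-15}\,{\rm yr}^{-1}$ [19].

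The model predicts that $G$ was $4.5\%$ larger at recombination and at nucleosynthesis. This is near the edge of the $2\sigma$ range $G_{\rm BBN}/G_0=0.99^{+0.06}_{-0.05}$ of Ref. [20]. Most of the shift is unavoidable once $\varphi$ has stopped evolving. Indeed, Eq. (3.1) then requires $\varphi\ge1/(1+x)$, which reaches $1.03$ at $a=0.57$.

## 5 Stability of the vacuum

It remains to establish condition 4). Suppose that $E$, $K$ and $\tilde H$ are positive today. Extend $V$ and $u$ smoothly, letting $u_\chi$ fall to zero over a range so short that these three quantities stay positive. From then on $u$ is constant and Eq. (2.5) applies.

Over another short interval, bring $V(\tilde N)$ to a value $V_t\in(0,E)$ with negative slope. Call the corresponding field value $\chi_t$. Then let $V(\tilde N)$ decrease strictly to a positive limit. By Eq. (2.5), $E$ tends to the same limit, so $E<V_t$ after a finite time. Beyond the field value reached at that time, continue $V(\chi)$ so that it falls to a non-degenerate minimum $\Lambda>0$ at $\chi_v$ and then increases without bound.

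Since $E$ cannot increase, the field stays in a compact part of the region $\chi>\chi_t$, where $\chi_v$ is the only critical point. We now use the Lyapunov argument familiar from no-hair theorems [21]. By Eq. (2.2), $\tilde H$ is non-increasing and bounded below by $\sqrt{\Lambda/3}$. The orbit in the variables $(\chi,d\chi/d\tilde t,\tilde\rho_m,\tilde\rho_r)$ is therefore bounded. By LaSalle's principle it approaches the largest invariant set with $K=\tilde\rho=0$. On this set $V_\chi=0$, so $\chi\to\chi_v$. This completes the proof of Result 1.

More is true if $V>0$ and $V_\chi<0$ along the history, as in Sec. 4.2 and in the $\lambda=1$ family of Sec. 3.2. No bending is then needed at either end of $I$. We continue $V$ directly to its minimum, and we let $V\to\infty$ as $\chi\to-\infty$, outside the observable range of inflation. The completed potential obeys
$$
(\chi-\chi_v)V_\chi>0\qquad\text{for all }\chi\ne\chi_v. \tag{5.1}
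$$
The inequality $V\le3\tilde H^2$ now confines the field for any $u(\chi)$, so $\omega$ may be kept constant. The Lyapunov argument applies to all initial data with $\tilde H>0$.

The semiclassical decay of de Sitter space is described by compact Euclidean solutions [22]. On any closed connected four-manifold the equation $\tilde\nabla^2\chi=V_\chi$ implies
$$
\int d^4x\sqrt{\tilde g}\left[|\tilde\nabla\chi|^2+(\chi-\chi_v)V_\chi\right]=0.
$$
By Eq. (5.1), $\chi\equiv\chi_v$.

> **Result 3.** If the reconstructed potential is positive and has negative slope, the theory can be completed so that its vacuum attracts every flat FRW solution with $\tilde H>0$. This vacuum has no Coleman-De Luccia or Hawking-Moss instanton, of any symmetry or topology.

The last argument also removes the $O(4)$ assumption for the potential of Ref. [6], including the region $\varphi\le0$. For $1<n<2$ and $\alpha,\delta>0$, that potential is given parametrically by
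$$
\varphi=1+n\alpha X-\frac{(2-n)\delta}{X},\qquad
U=\frac{n-1}2\left(\alpha\mathcal R^n+\delta\mathcal R^{2-n}\right),\qquad X=\mathcal R^{n-1}>0.
$$
Here $\varphi(X)$ increases from $-\infty$ to $\infty$, and
$$
\varphi U_\varphi-2U=\tfrac12\mathcal R^{2-n}\left[(2-n)\alpha X^2+X-n\delta\right].
$$
This expression changes sign exactly once, at $\varphi_{\min}$. Multiply the Jordan frame equation $(2\omega+3)\nabla^2\varphi=2(\varphi U_\varphi-2U)$ by $\varphi-\varphi_{\min}$ and integrate. For every $\omega>-3/2$ one obtains $\varphi\equiv\varphi_{\min}$.

## 6 Conclusions

We have extended the scenario of Ref. [6] from one family of potentials to all potentials, and from a residual cosmological constant to evolving DE. In Sec. 3 we showed that a history can lie between inflation and a stable vacuum, with $\omega\ge\omega_*$, exactly when $\Psi(N_*)<1$. We also bounded the depth of a phantom phase and showed that the two leading coefficients of the bound are optimal.

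In Sec. 4 we applied these results to a history close to the DESI fit. It cannot arise if $\omega\ge8000$ at all times. It does arise in a closed-form model with $\omega>44$ at all times and $\omega>5\times10^5$ at $z\le1$. In Sec. 5 we proved that the vacuum of this model attracts all expanding flat solutions and has no decay instanton.

The late-time analysis concerns the background only. We have not fitted CMB anisotropies or the growth of structure, and these data may exclude the $4.5\%$ change of $G$ in the explicit model. Reheating has been treated as instantaneous. The potentials are constructed from the history, so they do not explain the size of the vacuum energy. These limitations do not affect the necessary part of Result 1 or the bound (3.7), which follow from the background equations alone.
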